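\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\scol}{\operatorname{scol}}
\newcommand{\wcol}{\operatorname{wcol}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\tp}{\operatorname{top}}

\begin{document}

\title{Exact distance coloring in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a graph $G$ and an odd integer $d$, let $\chi(G,d)$ be the number of colors needed to give distinct colors to all pairs of vertices at distance exactly $d$. We prove that the maximum of $\chi(G,d)$ over the graphs of treewidth $t\ge 3$ is $\big(d\binom{t+\ell}{\ell}\big)^{1+o(1)}$ as $d\to\infty$, uniformly in $t$, where $\ell=\lfloor\log_2(d+1)\rfloor$. The upper bound holds for all graphs, with a strong coloring number in place of the treewidth. It follows that $d^{O(\log d)}$ colors suffice in every class of polynomial expansion, and this is best possible. Our construction also gives planar graphs that need $\Omega(d)$ colors, where the previous lower bound was $\Omega(d/\log d)$. Finally, we determine with the same precision the optimal degree of $r$-neighborhood covers of radius $2r$.
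\end{abstract}

\maketitle

\section{Introduction}

For a metric space $X$ and a real $d>0$, write $\chi(X,d)$ for the least number of sets, none containing two points at distance exactly $d$, into which $X$ can be partitioned. For the Euclidean plane this is the Hadwiger--Nelson problem, whose answer is now known to be 6 or 7~\cite{OAI}. Bousquet, Esperet, Harutyunyan and de Joannis de Verclos~\cite{BEHJ} proved that for a fixed regular tree of degree at least 3 and even $d$, the answer has order $d/\log d$. Voronov~\cite{Vor} recently built on their argument to show that it is $d^{1+o(1)}$ for the hyperbolic plane.

We consider finite graphs with their shortest path metric. When $d$ is even, subdivided stars already need arbitrarily many colors. When $d$ is odd, Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO} proved that $\chi(G,d)$ is bounded by a function of $d$ in every class of bounded expansion. Van den Heuvel and Naserasr asked whether this function can be taken to be constant for planar graphs~\cite[Problem 11.1]{NO}. The main application of the result on trees in~\cite{BEHJ} was a negative answer: some outerplanar graphs need $\Omega(d/\log d)$ colors. This leaves the following question.

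\begin{prob}\label{prob}
How large can $\chi(G,d)$ be when $d$ is odd and $G$ is sparse?
\end{prob}

Van den Heuvel, Kierstead and Quiroz~\cite{HKQ} showed that $\chi(G,d)$ is at most the weak coloring number $\wcol_{2d-1}(G)$. This is $O(d^3)$ for planar graphs~\cite{HOQRS}, and in general it is at most $s^{2d-1}$, where $s=\scol_{2d-1}(G)$ is the corresponding strong coloring number~\cite{KY}. For graphs of fixed treewidth $t$ they obtained $O(d^{t-1})$, and they pointed out the large gap between the known upper and lower bounds. Quiroz~\cite{Qui} proved the bound $O(t^2d)$ for chordal graphs of treewidth $t$, and raised the possibility of extending it to all graphs of treewidth $t$. To our knowledge, no lower bound beyond $\Omega(d/\log d)$ was known for any fixed $t$.

We answer Problem~\ref{prob}, up to lower order factors, when sparsity is measured by the treewidth or by the strong coloring number. Let $\ell=\lfloor\log_2(d+1)\rfloor$. We will prove that every graph satisfies
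$$\chi(G,d)\le s^2\,d\,\binom{s+\ell}{\ell},\qquad\text{where } s=\scol_{2d-1}(G).$$
The exponent of $s$ thus drops from $2d-1$ to $\log_2 d+O(1)$. We will also show that both the factor $d$ and the binomial coefficient are necessary. More precisely, let $\chi_t(d)$ be the maximum of $\chi(G,d)$ over the graphs of treewidth at most $t$. Then
$$\chi_t(d)=\left(d\binom{t+\ell}{\ell}\right)^{1+o(1)}$$
as $d\to\infty$, uniformly in $t\ge 3$. For fixed $t$ we obtain $\chi_t(d)=d(\log d)^{t+O(1)}$, and for fixed $d$ we obtain $\chi_t(d)=t^{\log_2 d+O(1)}$. So the bound for chordal graphs extends to bounded treewidth in neither parameter. Combined with a recent result on strong coloring numbers~\cite{SC}, the upper bound shows that $d^{O(\log d)}$ colors suffice in any class of polynomial expansion, and we give such a class in which $d^{\Omega(\log d)}$ colors are needed.

For $t=3$ our graphs are planar, and need $\Omega(d)$ colors. Hence the examples of~\cite{BEHJ} are not extremal for the question of Van den Heuvel and Naserasr. We do not determine the order of growth for planar graphs.

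\medskip

Our upper bound is really a statement about neighborhood covers, a basic tool in the study of sparse graphs. Grohe, Kreutzer and Siebertz~\cite{GKS} showed that every graph has an $r$-neighborhood cover of radius $2r$ and degree at most $\wcol_{2r}(G)$. If the radius is allowed to be a larger multiple of $r$, the degree can be made polynomial in the treewidth~\cite{FFI}, and polynomial in $r$ in classes of polynomial expansion~\cite{SC}; see also~\cite{Fil} for minor-free graphs. We will show that at radius $2r$ the optimal degree is given by the same formula as above. In particular, in classes of polynomial expansion it is always quasi-polynomial in $r$, and not always polynomial.

\section{Exact distance coloring}

Throughout the paper, $d=2r+1$ is a positive odd integer, logarithms are in base 2, and
$$\ell=\lfloor\log(d+1)\rfloor=\lfloor\log(r+1)\rfloor+1.$$
The set of vertices at distance at most $\rho$ from $u$ is denoted by $B(u,\rho)$. Given a linear order on the vertices of $G$, a vertex $y\le x$ is \emph{strongly $\rho$-reachable} from $x$ if there is a path of length at most $\rho$ from $x$ to $y$ whose internal vertices are all larger than $x$. The \emph{strong coloring number} $\scol_\rho(G)$ is the least $s$ such that, in some order, at most $s$ vertices are strongly $\rho$-reachable from each vertex. It is well known that $\scol_\rho(G)\le\tw(G)+1$ for every $\rho$ (see~\cite{GKRSS}).

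\medskip

We begin with the upper bound.

\begin{theorem}\label{thm:up}
For any graph $G$ and any odd $d$, we have $\chi(G,d)\le s^2d\binom{s+\ell}{\ell}$, where $s=\scol_{2d-1}(G)$.
\end{theorem}

As in~\cite{GKS,HKQ}, we represent each ball by its smallest vertex. Set
$$\tp(u)=\min B(u,r)\qquad\text{and}\qquad M(x)=\{\tp(u): u\in B(x,r)\}.$$
The size of $M(x)$ is usually bounded by a weak coloring number. The next lemma shows that it is much smaller.

\begin{lemma}\label{lem:tops}
Suppose that the vertices of $G$ are ordered so that at most $s$ vertices are strongly $4r$-reachable from each vertex. Then $|M(x)|\le (rs+1)\binom{s+\ell}{\ell}$ for every vertex $x$.
\end{lemma}

\begin{proof}
Fix a breadth-first search tree rooted at $x$. For $u\in B(x,r)$, let $P(u)$ be the path from $x$ to $u$ in this tree, and let $\depth(u)=\dist(x,u)$.

For a vertex $\tau$, let $S(\tau)$ be the set of vertices $y\le\tau$ that can be reached from $x$ by a walk of length at most $2r$ whose vertices, except the last one, are all larger than $\tau$. By concatenating two such walks, we see that every vertex of $S(\tau)$ is strongly $4r$-reachable from the largest one. Hence $|S(\tau)|\le s$.

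For each $z\in M(x)$, choose $u_z\in B(x,r)$ with $\tp(u_z)=z$, and let $m_z$ be the smallest vertex of $P(u_z)$. Since $P(u_z)\subseteq B(u_z,r)$, we have $z\le m_z$. We associate with $z$ the interval $[z,m_z]$ of the order.

\begin{claim}\label{cl:ply}
Every vertex $v$ lies in at most $rs+1$ of these intervals.
\end{claim}

It is enough to show that at most $rs$ vertices $z\in M(x)$ satisfy $z<v\le m_z$. Take such a $z$, and let $\tau$ be the predecessor of $v$ in the order. All vertices of $P(u_z)$ are larger than $\tau$. Follow a shortest path from $u_z$ to $z$ up to its first vertex $y\le\tau$. Then $y\in S(\tau)$, and $\rho=r-\dist(u_z,y)$ lies in $\{0,\ldots,r-1\}$. Since $z\in B(y,\rho)\subseteq B(u_z,r)$, we have $z=\min B(y,\rho)$. So $z$ is determined by the pair $(y,\rho)$, which proves Claim~\ref{cl:ply}.

\medskip

Interval graphs are perfect, so we can find $N\ge |M(x)|/(rs+1)$ pairwise disjoint intervals in our family. Let $m_1<\cdots<m_N$ be their right endpoints. As $m_z$ lies on a shortest path from $u_z$ to $x$, the ball $B(m_z,\depth(m_z))$ is contained in $B(u_z,r)$, whose smallest vertex is $z$. Therefore
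\begin{equation}\label{eq:ball}
\text{for $j<j'$, all vertices of $B(m_{j'},\depth(m_{j'}))$ are larger than $m_j$.}
\end{equation}
For $i\le j$, let $a_{i,j}$ be the first vertex of $P(m_i)$, starting from $x$, that is at most $m_j$. It exists since $m_i\le m_j$, and it belongs to $S(m_j)$. The \emph{scale} of a vertex $v\in B(x,r)$ is $\lfloor\log(\depth(v)+1)\rfloor$. There are $\ell$ possible scales.

\begin{claim}\label{cl:scale}
If $i\le j<j'$, then every common vertex of $P(m_i)$ and $P(m_{j'})$ has a smaller scale than $a_{i,j}$.
\end{claim}

Indeed, let $v$ be a common vertex and let $\theta$ be its depth. The ball $B(v,\theta)$ is contained in $B(m_{j'},\depth(m_{j'}))$, and it contains all vertices of $P(m_i)$ of depth at most $2\theta$. By~\eqref{eq:ball}, none of them is $a_{i,j}$. Thus $\depth(a_{i,j})+1\ge 2(\theta+1)$, which proves Claim~\ref{cl:scale}.

\medskip

Say that a set $I\subseteq\{1,\ldots,N\}$ has \emph{type $(p,q)$} if
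\begin{itemize}
\item for each $j\in I$, the set $\{a_{i,j}: i\in I,\ i\le j\}$ has at most $p$ elements, and
\item the vertices $a_{i,j}$ with $i,j\in I$ and $i\le j$ have at most $q$ distinct scales in total.
\end{itemize}

\begin{claim}\label{cl:pascal}
A set $I$ of type $(p,q)$ has at most $\binom{p+q}{q}-1$ elements.
\end{claim}

We use induction on $p+q$. We may assume that $I$ is nonempty, so $p,q\ge 1$. Let $\sigma$ be the smallest scale in the second condition. Choose $i\le j$ in $I$ such that $a_{i,j}$ has scale $\sigma$, with $j$ as small as possible. Then the elements of $I$ smaller than $j$ form a set of type $(p,q-1)$. Now take $i',j'\in I$ with $j<i'\le j'$. The vertex $a_{i',j'}$ lies on $P(m_{i'})$ and has scale at least $\sigma$. By Claim~\ref{cl:scale} it does not lie on $P(m_i)$, so it differs from $a_{i,j'}$. It follows that the elements of $I$ larger than $j$ form a set of type $(p-1,q)$. Hence
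$$|I|\le \tbinom{p+q-1}{q-1}-1+1+\tbinom{p+q-1}{q}-1=\tbinom{p+q}{q}-1,$$
and Claim~\ref{cl:pascal} holds.

\medskip

Since $a_{i,j}\in S(m_j)$, the set $\{1,\ldots,N\}$ has type $(s,\ell)$. So $N\le\binom{s+\ell}{\ell}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Take an order attaining $s=\scol_{4r+1}(G)$. Let $H$ be the graph on $V(G)$ with an edge between $\tp(u)$ and $\tp(v)$ whenever $\dist(u,v)=d$. The balls $B(u,r)$ and $B(v,r)$ are then disjoint, so $H$ has no loops. Giving each vertex $u$ the color of $\tp(u)$ shows that $\chi(G,d)\le\chi(H)$.

Consider such an edge, with $z=\tp(u)$ larger than $z'=\tp(v)$. Walk from $z$ to $u$, then to $v$, and then to $z'$, along shortest paths. This walk has length at most $4r+1$ and stays in $B(u,r)\cup B(v,r)$. Its first vertex $y<z$ is strongly $(4r+1)$-reachable from $z$. Since $y\notin B(u,r)$, we have $y\in B(v,r)$, and so $z'\in M(y)$. By Lemma~\ref{lem:tops}, the vertex $z$ has at most $(s-1)(rs+1)\binom{s+\ell}{\ell}$ smaller neighbors in $H$. As $rs+1\le ds$, a greedy coloring of $H$ uses at most $s^2d\binom{s+\ell}{\ell}$ colors.
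\end{proof}

We now turn to lower bounds. We will build graphs that follow the recursion of Claim~\ref{cl:pascal}. A Pascal-type recursion was used in~\cite{GKRSS} for weak coloring numbers. Here each step either adds one to the treewidth or roughly doubles a length, and the difficulty is to force the two parts to use different colors.

Fix integers $k,W\ge 1$ and a set $J$ of nonnegative integers. To join two vertices by a \emph{thread} of length $n\ge1$ is to add a path with $n$ edges between them, whose internal vertices are new. For $0\le\theta\le r$, a \emph{$\theta$-gadget} is a graph with three sets of vertices, called \emph{centers}, \emph{terminals} and \emph{ports}, such that
\begin{itemize}
\item every center is at distance at least $r$ from the set of ports, and
\item every terminal is at distance exactly $\theta$ from the set of ports.
\end{itemize}
The \emph{excess} of a center $u$ at a terminal $y$ is $\dist(u,y)-(r-\theta)$. It is nonnegative by the triangle inequality.

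A \emph{coloring} of a gadget assigns at most $k$ colors to its centers, so that centers at distance $d$ have distinct colors. Consider a coloring, a color $\gamma$ and a terminal $y$. A \emph{gap} of $\gamma$ at $y$ is an integer $j\in J$ with $j<\theta$ such that no center of color $\gamma$ has excess $2j+1$ at $y$. The \emph{weight} of $\gamma$ at $y$ is 0 if no center of color $\gamma$ has excess 0 at $y$. Otherwise it is $\max(0,1-g/W)$, where $g$ is the number of gaps. We say that the gadget has \emph{strength $\alpha$} if in every coloring there is a terminal at which the weights sum to at least $\alpha$. Since each color has weight at most 1, such a gadget $G$ satisfies $\chi(G,d)\ge\min(k,\alpha)$.

\smallskip

Our main operation is the following. Given $\theta\ge0$, let
$$\eta=2(\theta+W)-1\qquad\text{and}\qquad Q=\{\theta,\ldots,\theta+W-1\}.$$
Let $A$ be an $\eta$-gadget, and for each $q\in Q$ let $B_q$ be a $q$-gadget. Their \emph{join} is obtained from $A$ as follows. For every terminal $a$ of $A$ and every $q\in Q$, add a copy $B_{a,q}$ of $B_q$, and join $a$ to each port of this copy by a thread of length $\eta-2q\ge1$. Then attach a pendant path of length $q$ to every terminal $b$ of $B_{a,q}$. The far end of this path is a port of the join, and its vertex at distance $q-\theta$ from $b$ is a terminal of the join. There are no other ports or terminals. The centers are those of $A$ and of all the copies.

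\begin{lemma}\label{lem:join}
The join is a $\theta$-gadget. If $Q\subseteq J$, the gadget $A$ has strength $\alpha$, and each $B_q$ has strength $\beta$, then the join has strength $\alpha+\beta$.
\end{lemma}

\begin{proof}
Each copy is attached to $A$ through a single vertex, so distances in $A$ are unchanged. Every center is at distance at least $r-\eta$ from each terminal $a$ of $A$, because a center of a copy can only leave that copy through one of its ports.

Let $b$ be a terminal of $B_{a,q}$, and let $y$ be the corresponding terminal of the join. We have $\dist(a,b)=(\eta-2q)+q=\eta-q$. A path from a center to $b$ either stays in $B_{a,q}$ or goes through $a$, and in both cases it has length at least $r-q$. So all centers are at distance at least $r$ from the ports of the join. The new pendant paths have length at least $\theta$, so $y$ is at distance exactly $\theta$ from the set of ports. Thus the join is a $\theta$-gadget. We will use three further observations.

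\begin{enumerate}
\item[(i)] A center of $A$ has the same excess at $y$ as it has at $a$ in $A$. This holds because $\dist(a,y)=\eta-\theta$.

\item[(ii)] Centers at distance $d$ in $B_{a,q}$ are at distance $d$ in the join, and a center of excess at most $2q$ at $b$ in $B_{a,q}$ has the same excess at $y$. Indeed, consider a path that starts at a center of the copy, leaves the copy and comes back. It has length at least $2r+2$ if it ends at a center, and at least $r+2+q$ if it ends at $b$.

\item[(iii)] If $u$ has excess $2q+1$ at $a$ in $A$, and $v$ has excess 0 at $b$ in $B_{a,q}$, then $\dist(u,v)=d$. Indeed, $v$ is at distance exactly $r$ from the set of ports of its copy, so
$$\dist(u,v)=(r-\eta+2q+1)+(\eta-2q)+r=d.$$
\end{enumerate}

Consider a coloring of the join. It restricts to a coloring of $A$ and, by (ii), of each copy. Choose a terminal $a$ of total weight at least $\alpha$ in $A$. Choose $q\in Q$ uniformly at random, and then a terminal $b$ of total weight at least $\beta$ in $B_{a,q}$. Let $y$ be the corresponding terminal of the join. By (ii), and since $\theta\le q$, the weight of every color at $y$ is at least its weight at $b$.

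Let $\gamma$ be a color of positive weight at $a$. Suppose that $g_1$ of its gaps at $a$ are smaller than $\theta$, and that $g_2$ of them lie in $Q$. By (i), the weight of $\gamma$ at $y$ is at least $1-g_1/W$. With probability $1-g_2/W$, the integer $q$ is not a gap of $\gamma$ at $a$. In this case, since $q\in J$ and $q<\eta$, some center of color $\gamma$ has excess $2q+1$ at $a$, and by (iii) the weight of $\gamma$ at $b$ is 0. So the expected difference between the weights of $\gamma$ at $y$ and at $b$ is at least
$$(1-g_1/W)(1-g_2/W)\ge 1-(g_1+g_2)/W,$$
which is at least the weight of $\gamma$ at $a$. Summing over all colors, the expected total weight at $y$ is at least $\alpha+\beta$.
\end{proof}

Suppose now that, for some $R\le r$ and every $0\le\theta<R$, we are given a $\theta$-gadget $F_\theta$ of strength $\alpha$. For nonnegative integers $m,i,\theta$ such that
\begin{equation}\label{eq:room}
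2^i\big(\theta+1+2m(W-1)\big)\le R,
\end{equation}
we define a $\theta$-gadget $G(m,i,\theta)$. If $m=0$ or $i=0$, it is $F_\theta$. Otherwise it is the join of $A=G(m,i-1,\eta)$ and the gadgets $B_q=G(m-1,i,q)$. These triples again satisfy~\eqref{eq:room}, since $q\le\theta+W-1$ and
$$2^{i-1}\big(\eta+1+2m(W-1)\big)=2^i\big(\theta+1+(m+1)(W-1)\big).$$
We use this in two settings. In the first, $J$ consists of all nonnegative integers. In the second, $W=1$, $J=\{2^j-1: j\ge0\}$ and $\theta\in J$, so that $Q=\{\theta\}$ and $\eta=2\theta+1\in J$. In both we have $Q\subseteq J$ at every step, and Lemma~\ref{lem:join} shows that
\begin{equation}\label{eq:strength}
\text{$G(m,i,\theta)$ has strength $\tbinom{m+i}{i}\,\alpha$.}
\end{equation}
Each graph glued to $A$ at a terminal $a$ becomes, once $a$ is deleted, a copy of $B_q$ with pendant paths. So, for gadgets with at least one edge,
\begin{equation}\label{eq:tw}
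\text{the join has treewidth at most $\max\big(\tw(A),\,1+\textstyle\max_q\tw(B_q)\big)$.}
\end{equation}

It remains to find the gadgets $F_\theta$. In a complete binary tree of depth $h$, the \emph{height} of a node is its distance to the leaves below it. Two leaves \emph{split at level} $j\in\{0,\ldots,h-1\}$ if their ancestors of height $j$ are siblings. When the leaves are colored, a level $j$ is \emph{missing} for a leaf $\lambda$ if no leaf of the same color splits from $\lambda$ at level $j$. We need the following form of Kraft's inequality.

\begin{lemma}\label{lem:kraft}
Color the leaves with at most $k$ colors, and let $g(\lambda)$ be the number of missing levels for $\lambda$. Then the average of $2^{g(\lambda)}$ over all leaves is at most $k$.
\end{lemma}

\begin{proof}
Fix a color that is used. Walk down from the root, each time choosing uniformly among the children whose subtree has a leaf of this color. The walk ends at a given leaf $\lambda$ of this color with probability $2^{g(\lambda)-h}$. These probabilities sum to 1 for each color.
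\end{proof}

Our first lower bound is suited to small treewidth. It starts from the binary tree with adjacent siblings used in~\cite{BEHJ}, and Lemma~\ref{lem:kraft} plays the role of the energy argument there.

\begin{theorem}\label{thm:lo1}
Let $t\ge3$ and $k\ge1$, and set $n=\lfloor r/12\rfloor$ and $L=\lceil\log(2k)\rceil$. For any integer $i\ge0$ with $2^{i+1}tL\le n$, there is a graph $G$ of treewidth at most $t$, which is planar if $t=3$, such that
$$\chi(G,d)\ge\min\left(k,\ \frac{n}{4L}\binom{t-2+i}{i}\right).$$
\end{theorem}

\begin{proof}
Let $W=2L$ and $R=2n$, and let $J$ consist of all nonnegative integers. Let $U$ be the complete binary tree of depth $4n$, with an additional edge between any two siblings. Two leaves that split at level $j$ are at distance $2j+1$ in $U$.

For $\theta<R$, we build $F_\theta$ from $U$ and a disjoint copy $U'$ of the subgraph of $U$ induced by the nodes of height at most $\theta$. The copy of a leaf $\lambda$ is denoted by $\lambda'$. For each leaf $\lambda$ and each $p\in\{n,\ldots,2n-1\}$, add a center $u_{\lambda,p}$. Join it to $\lambda$ by a thread of length $r-2p$, and to $\lambda'$ by a thread of length $r-\theta$. The terminals are the vertices $\lambda'$, and the ports are the nodes of height $\theta$ in $U'$.

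Every thread is longer than $2r/3$. Consider a path that starts at a center and passes through another center. It is longer than $2r$ if it ends in $U'$, and longer than $8r/3>d$ if it ends at a center. Such paths can therefore be ignored in the following computations. In particular $F_\theta$ is a $\theta$-gadget, and $u_{\lambda,p}$ has excess 0 at $\lambda'$. Suppose that $\lambda$ and $\mu$ split at level $j$. If $j<\theta$, then $u_{\mu,p}$ has excess $2j+1$ at $\lambda'$. If $j=p+p'$, then $\dist(u_{\mu,p},u_{\lambda,p'})=d$: the shortest route through $U$ has length $(r-2p)+(2j+1)+(r-2p')=d$, and there is no route through $U'$ since $j\ge 2n>\theta$.

\begin{claim}\label{cl:base}
The gadget $F_\theta$ has strength $n/(4L)$.
\end{claim}

Consider a coloring of $F_\theta$. For each $p$, give the leaf $\lambda$ the color of $u_{\lambda,p}$, and let $g(\lambda,p)$ be the resulting number of missing levels. By Lemma~\ref{lem:kraft} and Markov's inequality, at least half of the leaves satisfy $g(\lambda,p)\le L$. So there is a leaf $\lambda$ with $g(\lambda,p)\le L$ for at least $n/2$ values of $p$. Take one of these values, and let $\gamma$ be the color of $u_{\lambda,p}$. Every gap of $\gamma$ at $\lambda'$ is a missing level, so $\gamma$ has weight at least $1/2$ at $\lambda'$. Moreover, if $u_{\lambda,p'}$ has color $\gamma$, then the level $p+p'<4n$ is missing. Thus at most $L$ of the centers $u_{\lambda,p'}$ have color $\gamma$. We obtain at least $n/(2L)$ distinct colors of weight at least $1/2$ at $\lambda'$, which proves Claim~\ref{cl:base}.

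\begin{claim}\label{cl:planar}
The graph $F_\theta^+$ obtained from $F_\theta$ by adding a vertex adjacent to all ports is planar and has treewidth at most 3.
\end{claim}

Let $D$ be built like $F_\theta$, but with a full copy of $U$ in place of $U'$. Contracting the nodes of height more than $\theta$ in this copy gives $F_\theta^+$, so it is enough to consider $D$. Drawing the two copies of $U$ as mirror images, with their leaves facing each other, shows that $D$ is planar. Next, take two copies of $U$ and add an edge between every node and its copy. This graph consists of triangular prisms, one for each internal node, glued along edges in a tree-like way. It has treewidth 3, as the prism does. The graph $D$ is obtained from it by deleting edges and replacing edges with parallel paths, which keeps the treewidth at most 3. This proves Claim~\ref{cl:planar}.

\medskip

Each graph $G(1,i,\theta)$ is obtained from a gadget $F_{\theta'}$ by repeatedly gluing, at single vertices, paths and subdivisions of the graphs $F_q^+$. It is therefore planar and has treewidth at most 3. By~\eqref{eq:tw} and induction, $G(m,i,\theta)$ has treewidth at most $m+2$ for all $m\ge1$. Finally, the triple $(t-2,i,0)$ satisfies~\eqref{eq:room}, since $2^i\cdot 4tL\le R$. By~\eqref{eq:strength}, we can take $G=G(t-2,i,0)$.
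\end{proof}

When the treewidth is large, we can spend some of it to avoid gaps altogether.

\begin{theorem}\label{thm:lo2}
Let $d\ge7$ be odd, let $m\ge0$, and set $k=\binom{m+\ell-3}{\ell-3}$. There is a graph $G$ of treewidth at most $m+2\ell+2\lceil\log k\rceil+1$ such that $\chi(G,d)\ge k$.
\end{theorem}

\begin{proof}
Let $W=1$ and $J=\{2^j-1:j\ge0\}$. Set $n=\lfloor r/3\rfloor\ge1$, $R=n+1$ and $h=\ell+\lceil\log k\rceil$. We use a complete binary tree of depth $h$, only as an index set.

For $\theta\le n$, the gadget $F_\theta$ has a center $u_\lambda$ for each leaf $\lambda$. It has a \emph{hub} for each node other than the root, joined by threads of length $n$ to the centers of all leaves in the subtree of that node. For each leaf $\lambda$ and each injection $f$ from $J_\theta=\{j\in J: j<\theta\}$ to $\{0,\ldots,h-1\}$, it has a terminal $y_{\lambda,f}$. This terminal is joined to $u_\lambda$ by a thread of length $r-\theta$. For each $j\in J_\theta$ it is also joined, by a thread of length $r-\theta+2j+1-n$, to the hub of the sibling of the ancestor of $\lambda$ of height $f(j)$. Finally, each terminal carries a pendant path of length $\theta$, whose far end is a port.

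All threads have length at least $n$, and none joins two centers, two hubs or two terminals. A path from a center to a terminal that contains no other center or terminal is a single thread or goes through a single hub. So it has length at least $r-\theta\ge 2n$, and $F_\theta$ is a $\theta$-gadget. Any other path from a center to a terminal has length at least $r-\theta+2n\ge r+\theta$. The hubs joined to $y_{\lambda,f}$ correspond to disjoint subtrees avoiding $\lambda$. Hence $u_\lambda$ has excess 0 at $y_{\lambda,f}$, and $u_\mu$ has excess $2j+1$ there whenever $\mu$ splits from $\lambda$ at level $f(j)$.

In any coloring, Lemma~\ref{lem:kraft} gives a leaf $\lambda$ with at most $\log k$ missing levels. Since $|J_\theta|\le\ell$, some injection $f$ avoids all of them. The color of $u_\lambda$ then has weight 1 at $y_{\lambda,f}$. So $F_\theta$ has strength 1.

To bound the treewidth, we may treat threads as edges and ignore pendant paths. Give each node $v$ of the tree the bag formed by the hubs of the children of $v$ and of the children of its ancestors. At a leaf $\lambda$, add $u_\lambda$, and attach one further bag for each terminal $y_{\lambda,f}$, obtained by adding that terminal. This is a tree-decomposition with bags of size at most $2h+2$, so $\tw(F_\theta)\le 2h+1$.

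As $R\ge(d+1)/6\ge2^{\ell-3}$, the gadget $G=G(m,\ell-3,0)$ is defined. By~\eqref{eq:strength} and~\eqref{eq:tw}, it has strength $k$ and treewidth at most $m+2h+1$.
\end{proof}

We now return to Problem~\ref{prob}. Apply Theorem~\ref{thm:lo1} with $t=3$, $k=d$ and the largest possible $i$. Then both $i$ and $L$ are $(1+o(1))\log d$, while $n=(1+o(1))d/24$. This gives our result on planar graphs.

\begin{corollary}\label{cor:planar}
For every odd $d$, there is a planar graph $G$ of treewidth at most 3 with $\chi(G,d)\ge\big(\tfrac1{96}-o(1)\big)d$.
\end{corollary}

For treewidth, the upper and lower bounds nearly meet.

\begin{corollary}\label{cor:tw}
For fixed $t\ge3$, $\chi_t(d)$ is $\Omega(d\log^{t-3}d)$ and $O(d\log^{t+1}d)$. For fixed odd $d\ge7$, it is $\Omega(t^{\ell-3})$ and $O(t^{\ell+2})$. Moreover, as $d\to\infty$ through odd integers, and uniformly in $t\ge3$,
$$\chi_t(d)=\left(d\binom{t+\ell}{\ell}\right)^{1+o(1)}.$$
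\end{corollary}

\begin{proof}
Let $N=d\binom{t+\ell}{\ell}$. Theorem~\ref{thm:up} with $s\le t+1$ gives $\chi_t(d)\le(t+1)(t+\ell+1)N$, and hence the first two upper bounds. The lower bound for fixed $t$ follows from Theorem~\ref{thm:lo1} with $k=d^2$ and the largest possible $i$. If $t\ge\ell^3$ and $t$ exceeds an absolute constant, the graph of Theorem~\ref{thm:lo2} with $m=\lceil t/2\rceil$ has treewidth at most $t$, since $\log k\le\ell\log(t+1)$. In this range,
\begin{equation}\label{eq:large}
\chi_t(d)\ge\binom{\lceil t/2\rceil+\ell-3}{\ell-3}\ge 2^{-\ell}(t+\ell)^{-3}\binom{t+\ell}{\ell},
\end{equation}
which gives the lower bound for fixed $d$.

Now let $d\to\infty$. If $t\ge\ell^3$, then $N\ge(t/\ell)^\ell\ge t^{2\ell/3}$. So $t$, $2^\ell$ and $d$ are all $N^{o(1)}$, and~\eqref{eq:large} matches the upper bound. If $t<\ell^3$, the upper bound is $\ell^{O(1)}N$. We apply Theorem~\ref{thm:lo1} with $k=N$, so that $L=O(\ell\log\ell)$ and the largest possible $i$ is $\ell-O(\log\ell)$. Decreasing $a$ or $b$ by one divides $\binom{a+b}{b}$ by at most $a+b$. Hence $\chi_t(d)\ge \ell^{-O(\log\ell)}N$. Since $N\ge d$, both bounds are $N^{1+o(1)}$.
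\end{proof}

A class of graphs has \emph{polynomial expansion} if the minors of its members obtained by contracting disjoint subgraphs of radius at most $\rho$ have average degree bounded by a polynomial in $\rho$. This holds if and only if $\scol_\rho$ is bounded on the class by a polynomial in $\rho$; see~\cite{ER} for the ``if'' part and~\cite[Theorem 1.1]{SC} for the converse.

\begin{corollary}\label{cor:poly}
In every class of polynomial expansion, $\chi(G,d)\le d^{O(\log d)}$ for odd $d\ge3$. Some class of polynomial expansion contains, for infinitely many odd $d$, a graph with $\chi(G,d)\ge d^{(1/4-o(1))\log d}$.
\end{corollary}

\begin{proof}
The first part is Theorem~\ref{thm:up} with $s=d^{O(1)}$. For the second, let $t\ge3$ be odd. By Corollary~\ref{cor:tw}, there is a graph $H_t$ of treewidth at most $t$ with $\chi(H_t,t)\ge t^{(1-o(1))\log t}$. Let $G_t$ be obtained by replacing each edge of $H_t$ with a path of length $t$. Then $\chi(G_t,t^2)\ge\chi(H_t,t)$, which is the required bound for $d=t^2$. If $\rho\ge t$, then $\scol_\rho(G_t)\le t+1$. If $\rho<t$, placing the vertices of $H_t$ first shows that $\scol_\rho(G_t)\le3$. So $\scol_\rho(G_t)\le\rho+2$ for all $t$ and all $\rho\ge1$.
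\end{proof}

\section{Neighborhood covers}

An \emph{$r$-neighborhood cover} of a graph is a family of connected subgraphs, called \emph{clusters}, such that every ball of radius $r$ is contained in a cluster. Its \emph{radius} is the largest radius of a cluster, and its \emph{degree} is the largest number of clusters that share a vertex. We keep the notation $d=2r+1$ and $\ell=\lfloor\log(d+1)\rfloor$.

\begin{theorem}\label{thm:cover}
Every graph $G$ has an $r$-neighborhood cover of radius at most $2r$ and degree at most $(rs+1)\binom{s+\ell}{\ell}$, where $s=\scol_{4r}(G)$. Conversely, for every $t\ge3$ there is a graph of treewidth at most $t$ in which every $r$-neighborhood cover of radius at most $2r$ has degree at least $\chi_t(d)/(t+1)$. This is $\big(r\binom{t+\ell}{\ell}\big)^{1-o(1)}$ as $r\to\infty$, uniformly in $t$.
\end{theorem}

\begin{proof}
Take an order attaining $s$. For each vertex $z$ of the form $\tp(u)$, let $X_z$ be the subgraph induced by the union of the balls $B(u,r)$ with $\tp(u)=z$. All these balls contain $z$, so $X_z$ is connected and has radius at most $2r$. A vertex $x$ lies in $X_z$ if and only if $z\in M(x)$, and the first part follows from Lemma~\ref{lem:tops}.

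For the second part, let $G$ be a graph of treewidth at most $t$ with $\chi(G,d)=\chi_t(d)$. Let $G^+$ be obtained by attaching a pendant path of length $r$ to each vertex. Consider an $r$-neighborhood cover of $G^+$ of radius at most $2r$ and degree $D$. Fix a central vertex in each cluster, and assign each $u\in V(G)$ to a cluster containing its ball of radius $r$ in $G^+$. The central vertex of this cluster is within distance $2r$ of the far end of the path attached to $u$, so it is within distance $r$ of $u$. Consequently, two vertices of $G$ at distance $d$ are assigned to distinct clusters, and some edge has one end in each of these clusters.

Let $H$ be the graph on the clusters in which this last property defines adjacency. Take a tree-decomposition of $G^+$ of width at most $t$, and replace each bag with the set of clusters meeting it. As clusters are connected, this is a tree-decomposition of $H$, and its bags have size at most $(t+1)D$. Thus $\chi_t(d)\le\chi(H)\le(t+1)D$. The last assertion follows from Corollary~\ref{cor:tw}, whose proof also shows that the factor $t+1$ is absorbed by the error term.
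\end{proof}

\end{document}
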